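\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf Eventual self-similarity for the diffusion equation with nonlinear absorption and a localized source: all exponents, optimal rates and the basin of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how solutions of the heat equation with a power-law absorption and a compactly supported source approach the steady state. For a point source, zero initial data and powers below the Serrin exponent, Gordon and Muratov showed that the ratio of the solution to the steady state converges to a function of the parabolic similarity variable. We prove that such convergence holds for every superlinear power and every nonnegative compactly supported source that admits a steady state, uniformly in the whole space. We find the optimal rate for each power and each dimension $d\ge2$. In a range that contains all the cases considered by Gordon and Muratov, as well as the critical power, we also find the first correction. Finally, we give a necessary and sufficient condition for nonnegative initial data to be attracted by the self-similar profile.
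\end{abstract}

\noindent{\bf Key words.} Self-similarity, diffusion-absorption, localized source, rate of convergence, basin of attraction.

\smallskip
\noindent{\bf AMS subject classifications.} 35C06, 35K58, 35B40, 35B33.

\section{Introduction}

A substance that is produced in a small region, and then diffuses and degrades, builds up a graded concentration profile. Morphogens in a developing tissue are a standard example, and a degradation rate that grows with the concentration has been proposed as a mechanism that makes their profiles robust \cite{eldar}. The basic model is
\begin{equation}\label{eq:u}
u_t=\Delta u-u^p+\mu,\qquad (x,t)\in\R^d\times(0,\infty),
\end{equation}
where $u\ge0$, $p>1$, and the source $\mu\ne0$ is a nonnegative measure on $\R^d$ with compact support. We are concerned with the way in which $u$ approaches the stationary solution $v$.

For a point source $\mu=\alpha\delta$ and zero initial data, this question was studied by Gordon and Muratov. In \cite{gm12} they treated $d=1$, where their two-sided bound gives an error of order $t^{-1/2}$. In \cite{gm15} they treated $d\ge2$ and $p<p^*$, where $p^*:=d/(d-2)$ is the Serrin exponent ($p^*=\infty$ for $d=2$). The main theorem of \cite{gm15} states that
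\begin{equation}\label{eq:gm}
\frac{u(x,t)}{v(x)}\to\phi(\zeta)\quad\text{as }t\to\infty\text{ with }\zeta=\ln\frac{|x|}{\sqrt t}\text{ fixed},
\end{equation}
where $\phi$ is the profile of an ultra-singular self-similar solution. No rate is stated there, although the barriers in the proof give a power of $t$ with an unspecified small exponent. General initial data and global stability are listed as open problems in \cite{gm12}. For $p\ge p^*$ a point source has no steady state \cite{bv}, and \cite{gm15} singles out the Ginzburg--Landau case $d=p=3$ as one that is not covered. Sources of finite size do have steady states in this range. For $p=2$ the different regimes were discussed formally by Krapivsky \cite{krapivsky}. The source-free equation, which has different attractors, has been studied much more; see \cite{gv,kp,herraiz}.

We prove \eqref{eq:gm}, uniformly in $x\in\R^d$, for all $p>1$ and all sources that have a steady state. For $p\ge p^*$ the profile is that of the linear heat equation, even though at $p=p^*$ the decay of $v$ is governed by the absorption. With $p^{**}:=(d+1)/(d-2)$, the optimal bound on $\|u/v-\phi\|_\infty$ is of order
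\begin{equation}\label{eq:table}
\begin{cases}
t^{-\kappa/2}, & p<p^*,\\
1/\ln t, & p=p^*,\\
t^{-(d-2)(p-p^*)/2}, & p^*<p<p^{**},\\
t^{-1/2}, & p\ge p^{**},\ (d,p)\ne(3,4),\\
t^{-1/2}\ln t, & (d,p)=(3,4).
\end{cases}
\end{equation}
The exponent $\kappa\in(0,1)$ is defined in section \ref{s:main}. In the first three cases we also identify the leading term of the error (Theorem \ref{t:main}). We then characterize, among all nonnegative locally integrable initial data, those for which \eqref{eq:gm} holds (Theorem \ref{t:basin}).

The proof rests on a barrier for the linearized equation that is valid in the whole space. It is built from the time derivative of the self-similar solution. From \cite{gm15} we take the existence and decay of $\phi$, but not the convergence theorem. The exponent $\kappa$ already appears there: $1-\kappa$ is the root $\gamma_2$ in the construction of a stationary sub-solution. The leading behavior of $v$ at infinity is due to V\'eron \cite{veron}, and we recover it in deriving the next term. The treatment of general data uses a test function argument in the spirit of Baras and Pierre \cite{bp1,bp2} and of Marcus and V\'eron \cite{mv}.

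In terms of applications, the transient produced by a point source in a planar tissue forgets the strength of the source at the exact rate $t^{-1/(1+\sqrt p)}$. For a second-order reaction in three dimensions the rate is $t^{-(\sqrt{17}-3)/4}$. In the Ginzburg--Landau case $d=p=3$, the ratio $u/v$ tends to $\operatorname{erfc}(|x|/2\sqrt t)$, with a correction of order $1/\ln t$ that does not depend on the source.

Section \ref{s:main} fixes the notation and states four theorems. They are proved, in order, in sections \ref{s:stat}--\ref{s:basin}.

\section{Preliminaries and the main results}\label{s:main}

Throughout, $d\ge2$, $p>1$, $r=|x|$ and $\zeta=\ln(r/\sqrt t)$. The letters $C,c$ denote positive constants, $f\asymp h$ means $ch\le f\le Ch$, and $\|\cdot\|_\infty$ is the essential supremum in $x\in\R^d$.

A \emph{source} is a nonzero, nonnegative, finite measure $\mu$ with compact support for which
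\begin{equation}\label{eq:v}
-\Delta v+v^p=\mu\quad\text{in }\mathcal D'(\R^d)
\end{equation}
has a nonnegative solution $v\in L^p(\R^d)$. This solution is unique. The solvability requirement is automatic if $p<p^*$, and for every $p$ if $\mu\in L^1$ \cite{bp1,brezis}. We write $\bar v(r)$ for the average of $v$ over $\{|x|=r\}$.

\begin{definition}
Let $0\le u_0\in L^1_{loc}(\R^d)$. A solution of \eqref{eq:u} with initial data $u_0$ is a function $0\le u\in L^p_{loc}(\R^d\times[0,\infty))$ such that, for all $\varphi\in C_c^\infty(\R^{d+1})$,
\[
\int_0^\infty\!\!\int\big(u(\varphi_t+\Delta\varphi)-u^p\varphi\big)\,dx\,dt+\int_0^\infty\!\!\int\varphi\,d\mu\,dt+\int u_0\,\varphi(\cdot,0)\,dx=0.
\]
\end{definition}

Let $m:=2/(p-1)$, and let $S(t)f$ be the solution with $\mu=0$ and data $f$. We use the following standard facts; see \cite{brezis,bp2}.
\begin{enumerate}[a)]
\item The Keller--Osserman bounds $v\le C\dist(x,\supp\mu)^{-m}$ and
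\begin{equation}\label{eq:KO}
S(t)f\le\min\big\{e^{t\Delta}f,\ Ct^{-m/2},\ C\dist(x,\supp f)^{-m}\big\}
\end{equation}
hold with $C=C(d,p)$.
\item The comparison principle holds with no growth condition. Indeed, by Kato's inequality the positive part $z$ of a sub-solution minus a super-solution satisfies $z_t-\Delta z+z^p\le0$ with zero data, and so vanishes by the Keller--Osserman bound. Hence there is a unique solution, which is constructed between the sub-solution $0$ and the super-solution $v+S(t)u_0$. It is continuous in $t$ with values in $L^1_{loc}$, classical outside $\supp\mu$ for $t>0$, and stable under monotone limits of the data.
\item If $u,\tilde u$ have data $u_0\le\tilde u_0$, then $0\le\tilde u-u\le S(t)(\tilde u_0-u_0)$. In particular, the solution $u^0$ with zero data and any solution $u$ satisfy
\begin{equation}\label{eq:basic}
0\le v-u^0\le e^{t\Delta}v,\qquad u^0\le\int_0^te^{s\Delta}\mu\,ds,\qquad u^0\le u\le v+Ct^{-m/2}.
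\end{equation}
\end{enumerate}

Next we introduce the exponents. Put
\[
q:=\max\{m,d-2\},\quad \nu:=2q+2-d,\quad \ell:=q(q+2-d),\quad \sigma:=(d-2)p-d,
\]
and let $\lambda>0\ge-\kappa$ be the roots of
\begin{equation}\label{eq:roots}
z^2-\nu z-(p-1)\ell=0 ,
\end{equation}
so that $\lambda=\nu+\kappa$. If $p\ge p^*$, then $\ell=\kappa=0$ and $\lambda=\nu=d-2$. If $p<p^*$, then $\ell>0$ and $0<\kappa<1$, because the left-hand side of \eqref{eq:roots} equals $d-1$ at $z=-1$. For example, $\kappa=2/(1+\sqrt p)$ when $d=2$. We also set
\[
k:=\begin{cases}\kappa,&p<p^*,\\ \min\{\sigma,1\},&p\ge p^*,\end{cases}
\qquad
\omega(r):=\begin{cases}r^{-k},&p\ne p^*,\\ 1/\ln r,&p=p^*.\end{cases}
\]
Note that $k<1$ exactly when $p<p^{**}$ (with $p^{**}=\infty$ for $d=2$), and that then $k<\lambda$.

The deviation of $v$ from a pure power is measured by
\[
P(x):=q+x\cdot\nabla\ln v,\qquad Q(x):=r^2v^{p-1}-\ell .
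\]

\begin{theorem}\label{t:stat}
For every source, $v$ is bounded away from zero on bounded sets. As $r\to\infty$ we have $v/\bar v\to1$ and $|P|+|Q|=O(\omega(r))$. If $p<p^{**}$, there is $\beta\in\R$ such that
\begin{equation}\label{eq:PQ}
Q=(\beta+o(1))\,\omega(r),\qquad P=-\Big(\frac{\beta}{\nu+k}+o(1)\Big)\omega(r).
\end{equation}
Moreover:
\begin{enumerate}[i)]
\item if $p<p^*$ and $\mu=\alpha\delta$, then $\beta=-\beta_1\alpha^{-\kappa/(m+2-d)}$ with $\beta_1=\beta_1(d,p)>0$;
\item if $p=p^*$, then $\beta=(d-2)^2/2$;
\item if $p>p^*$, then $v=Ar^{2-d}(1+O(r^{-k}))$ with $A>0$, and $\beta=A^{p-1}$ when $p<p^{**}$.
\end{enumerate}
\end{theorem}

With $g(s):=s-|s|^{p-1}s$, the \emph{self-similar profile} solves
\begin{equation}\label{eq:phi}
\phi''+\Big(\frac{e^{2\zeta}}2-\nu\Big)\phi'+\ell g(\phi)=0,\qquad\phi(-\infty)=1,\quad\phi(+\infty)=0.
\end{equation}
For $p<p^*$ we take the solution constructed in \cite{gm15}. It is smooth and strictly decreasing, and $\phi\asymp e^{-2\zeta}/\rho$ as $\zeta\to+\infty$, where $\rho(\zeta):=\exp(e^{2\zeta}/4-\nu\zeta)$. For $p\ge p^*$ we take $\phi=\phi_{d-2}$, where, in terms of the incomplete Gamma function,
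\[
\phi_n(\zeta):=\Gamma\big(n/2,\,e^{2\zeta}/4\big)\big/\Gamma(n/2),\qquad n>0.
\]
Perturbations of $\phi$ that decay like $t^{-\theta}$ are governed by the operator
\[
L_\theta\psi:=-\psi''-\Big(\frac{e^{2\zeta}}2-\nu\Big)\psi'-\ell g'(\phi)\psi-\theta e^{2\zeta}\psi .
\]

\begin{theorem}\label{t:psi}
Let $p<p^{**}$. The equation
\begin{equation}\label{eq:psi}
L_{k/2}\psi=e^{-k\zeta}\Big(g(\phi)-\frac{2}{\nu+k}\,\phi'\Big),\qquad\zeta\in\R,
\end{equation}
has a minimal positive solution $\psi$. For all $0<a<\lambda-k$ and $b>0$ it satisfies
$\psi+|\psi'|+|\psi''|\le C\min\{e^{a\zeta},e^{-b\zeta}\}$.
\end{theorem}

The function $\psi$ depends only on $d$ and $p$. We can now state the main result.

\begin{theorem}\label{t:main}
Let $\mu$ be any source, let $u$ be the solution of \eqref{eq:u} with zero initial data, and put $\cE(t):=\|u(\cdot,t)/v-\phi(\zeta)\|_\infty$. Then $\cE(t)\to0$ as $t\to\infty$. More precisely:
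\begin{enumerate}[i)]
\item If $p<p^{**}$, then
\begin{equation}\label{eq:exp}
\Big\|\frac{u(\cdot,t)}{v}-\phi(\zeta)-\beta\,\omega(\sqrt t)\,\psi(\zeta)\Big\|_\infty=o\big(\omega(\sqrt t)\big).
\end{equation}
In particular, $\cE(t)/\omega(\sqrt t)\to|\beta|\sup\psi$. This limit is positive for every point source if $p<p^*$, and for every source if $p^*\le p<p^{**}$.
\item If $p\ge p^{**}$ and $(d,p)\ne(3,4)$, then $\cE(t)=O(t^{-1/2})$. At most one translate of $\mu$ has $\cE(t)=o(t^{-1/2})$.
\item If $(d,p)=(3,4)$, then $\cE(t)\asymp t^{-1/2}\ln t$ for large $t$.
\end{enumerate}
\end{theorem}

To describe the basin of attraction, let $\Omega_R:=\{R\le|x|<2R\}$ and
\begin{equation}\label{eq:M}
M(R):=\sup\Big\{\int f\,dx-\int_0^{R^2}\!\!\int(e^{t\Delta}f)^p\,dx\,dt\ :\ f\in L^\infty,\ 0\le f\le u_01_{\Omega_R}\Big\}.
\end{equation}
This quantity involves only $u_0$ and the linear heat flow. It measures how much of the mass initially in $\Omega_R$ survives until time $R^2$.

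\begin{theorem}\label{t:basin}
Let $\mu$ be any source, and let $u$ be the solution of \eqref{eq:u} with data $0\le u_0\in L^1_{loc}(\R^d)$. The following are equivalent:
\begin{enumerate}[i)]
\item $M(R)=o(R^d\bar v(R))$ as $R\to\infty$;
\item for every $K>0$, $u/v-\phi(\zeta)\to0$ as $t\to\infty$, uniformly in $|x|\le K\sqrt t$;
\item $u(\sqrt t\,y,t)/v(\sqrt t\,y)\to\phi(\ln|y|)$ as $t\to\infty$, for some $y\ne0$.
\end{enumerate}
These properties follow from
\begin{equation}\label{eq:mass}
\int_{\Omega_R}u_0\,dx=o(R^d\bar v(R)),
\end{equation}
and are equivalent to \eqref{eq:mass} if $p<1+2/d$ or if $u_0=O(v)$ at infinity. If $u_0=O(r^{-b}v)$ at infinity for some $b>k$, then the estimates of Theorem \ref{t:main} hold for $u$.
\end{theorem}

\begin{remark}
For $p\ge1+2/d$, condition \eqref{eq:mass} is not necessary. If $f$ is supported in a ball of radius $\epsilon<R$, the double integral in \eqref{eq:M} is at least $c(\int f)^p\int_{\epsilon^2}^{R^2}t^{-d(p-1)/2}dt$, and the last integral diverges as $\epsilon\to0$. So sufficiently thin spikes of arbitrary mass satisfy i).
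\end{remark}

\begin{remark}
Each rate in \eqref{eq:table} is the best one valid for all sources. We do not determine the faster rates that may occur for exceptional sources, namely those with $\beta=0$ when $p<p^*$, and the one possible translate in Theorem \ref{t:main} ii).
\end{remark}

In the proofs we assume that $\supp\mu\subset B_1$. This is no restriction, because the scaling $u\mapsto\Lambda^mu(\Lambda x,\Lambda^2t)$ preserves the form of \eqref{eq:u} and the variable $\zeta$.

\section{Proof of Theorem \ref{t:stat}}\label{s:stat}

By Kato's inequality, $\min\{v,1\}$ is a nontrivial nonnegative super-solution of $-\Delta+1$. Hence it is locally bounded away from zero. For $r\ge2$ we have $v^{p-1}\le Cr^{-2}$, so the Harnack inequality and the interior gradient estimate give $|\nabla v|\le Cv/r$.

We reduce the problem to an ordinary differential equation by Aleksandrov's reflection argument. Let $|x|\ge 2$ and $|x'|\ge|x|+2$. The hyperplane bisecting $[x,x']$ is at distance at least $1$ from the origin. Let $v^*$ be the reflection of $v$ in it. In the half-space containing $B_1$ and $x$, the function $(v^*-v)_+$ is subharmonic and vanishes on the boundary and at infinity. Hence $v(x')\le v(x)$, and therefore $\bar v(r+2)\le v(x)\le\bar v(r-2)$ for $r\ge4$. It follows that $v=\bar v(1+O(1/r))$, and then that $\Delta(v-\bar v)=O(\bar v/r^3)$. By the gradient estimate, $|\nabla(v-\bar v)|\le C\bar v/r^2$.

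Put $s=\ln r$ and $y(s)=r^q\bar v(r)$. The function $y$ is bounded, by the Keller--Osserman bound if $p<p^*$ and by comparison with $Cr^{2-d}$ if $p\ge p^*$. With $\sigma_+=\max\{\sigma,0\}$, the above estimates give
\begin{gather}
y''-\nu y'+\ell y=e^{-\sigma_+s}y^p\,(1+O(e^{-s})),\label{eq:y}\\
P=y'/y+O(e^{-s}),\qquad Q=e^{-\sigma_+s}y^{p-1}(1+O(e^{-s}))-\ell.\label{eq:yPQ}
\end{gather}

\emph{The case $p<p^*$.} Let $y_*=\ell^{1/(p-1)}$. For $0<\epsilon<y_*$ the function $\epsilon r^{-m}$ is a sub-solution in $r\ge2$, so $y\ge c$. Limits of translates of $y$ solve $y''-\nu y'+\ell y=y^p$ on $\R$. One such limit attains its maximum at the value $\limsup_{s\to\infty}y$, which is therefore at most $y_*$. Likewise $\liminf_{s\to\infty}y\ge y_*$. Thus $h:=1-y/y_*$ tends to zero and
\[
h''-\nu h'-(p-1)\ell h=O(h^2+e^{-s}).
\]
The characteristic roots are $\lambda$ and $-\kappa\in(-1,0)$. By the maximum principle, $h=O(e^{-\kappa's})$ for every $\kappa'<\kappa$. The right-hand side is then $O(e^{-\kappa''s})$ for some $\kappa''>\kappa$. Variation of constants yields $h=(h_0+o(1))e^{-\kappa s}$ and $h'=-(\kappa h_0+o(1))e^{-\kappa s}$ for some $h_0\in\R$. Since $(p-1)\ell=\kappa(\nu+\kappa)$, we obtain \eqref{eq:PQ} with $\beta=-(p-1)\ell h_0$.

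If $\mu=\alpha\delta$, then $v$ is radial and $v<y_*r^{-m}$ \cite{bo}. So $h>0$, and by concavity of $g$,
\[
h''-\nu h'=\ell g(1-h)\le(p-1)\ell h.
\]
The maximum principle gives $h\ge h(0)e^{-\kappa s}$ for $s\ge0$, whence $\beta<0$. The dependence on $\alpha$ follows by scaling.

\emph{The case $p\ge p^*$.} Here $\ell=0$. Since $y$ is bounded, \eqref{eq:y} gives, for large $s$,
\begin{equation}\label{eq:yint}
y'(s)=-(1+O(e^{-s}))\,e^{-\sigma s}\int_0^\infty e^{-(\nu+\sigma)\tau}y^p(s+\tau)\,d\tau .
\end{equation}
Thus $y$ decreases and $|y'|\le Ce^{-\sigma s}y^p$.

If $\sigma>0$, then $(y^{1-p})'$ is integrable, so $y\to A>0$ and $y'=-(1+o(1))A^pe^{-\sigma s}/(\nu+\sigma)$. If $\sigma=0$, then \eqref{eq:yint} forces $y\to0$, and hence $y'/y\to0$. By dominated convergence in \eqref{eq:yint}, $y'=-(1+o(1))y^p/\nu$. As $p-1=2/\nu$, this gives $y^{p-1}=(1+o(1))\nu^2/(2s)$. In both cases the assertions follow from \eqref{eq:yPQ}. \qed

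\section{Proof of Theorem \ref{t:psi}}\label{s:psi}

We first record that $\phi'<0$ and that, for all $0<a<\lambda$ and $b>0$,
\begin{equation}\label{eq:phib}
\begin{aligned}
&\phi(1-\phi)+|\phi'|+|\phi''|+|\phi'''|\le C\min\{e^{a\zeta},e^{-b\zeta}\}&&\text{on }\R,\\
&\phi\le C|\phi'|&&\text{on }[0,\infty).
\end{aligned}
\end{equation}
For $p\ge p^*$ this is read off from the formula for $\phi$. For $p<p^*$ we have $(\rho\phi')'=-\ell\rho g(\phi)$, which is negative and integrable at $+\infty$. Hence $\phi'<0$, and $|\phi'|\asymp1/\rho$ on $[0,\infty)$. Near $-\infty$, the function $1-\phi$ solves a linear equation whose coefficients tend to those of $-h''+\nu h'+(p-1)\ell h=0$. So $e^{a\zeta}$ is a super-solution there, and $1-\phi\le Ce^{a\zeta}$. The remaining bounds follow from \eqref{eq:phi}.

\begin{lemma}\label{l:Psi}
Let $0<a<\lambda$, $0\le\theta<1$ and $b>2\theta$. There is a function $\Psi\in C^2(\R)$ such that
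\[
\Psi\asymp\min\{e^{a\zeta},e^{-b\zeta}\},\qquad|\Psi'|+|\Psi''|\le C\Psi,\qquad L_\theta\Psi\ge c\Psi .
\]
\end{lemma}

\begin{proof}
Let $\Psi_0$ be smooth and positive, equal to $e^{a\zeta}$ for $\zeta\le-1$ and to $e^{-b\zeta}$ for $\zeta\ge1$. Then $L_\theta\Psi_0/\Psi_0$ tends to $(\lambda-a)(a+\kappa)>0$ as $\zeta\to-\infty$, and equals $(b/2-\theta)e^{2\zeta}+O(1)$ as $\zeta\to+\infty$. So $L_\theta\Psi_0\ge c\Psi_0$ outside a compact interval.

Differentiating \eqref{eq:phi} gives $L_1\phi'=0$, and therefore
\[
L_\theta(-\phi')=(1-\theta)e^{2\zeta}|\phi'|>0\quad\text{on }\R.
\]
By \eqref{eq:phib}, the function $\Psi=\Psi_0-K\phi'$ has the required properties when $K$ is large.
\end{proof}

To prove the theorem, apply the lemma with $\theta=k/2$, $a<\lambda-k$ and $b>k$. The right-hand side of \eqref{eq:psi} is positive and, by \eqref{eq:phib}, at most $CL_{k/2}\Psi$. Since $\Psi$ is a positive strict super-solution, $L_{k/2}$ obeys the maximum principle on bounded intervals. Hence the solutions of \eqref{eq:psi} on $(-n,n)$ with zero boundary values are positive, increase with $n$, and lie below $C\Psi$ and below every positive solution. Their limit is $\psi$. Interior estimates bound $\psi'$ and $\psi''$ at the cost of a power of $1+e^{2\zeta}$, which is harmless because $b$ can be taken arbitrarily large. \qed

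\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $F:=u/v\in[0,1]$ and
\[
\cN[H]:=r^2\big(H_t-\Delta H-2\nabla\ln v\cdot\nabla H-v^{p-1}g(H)\big).
\]
Outside $\supp\mu$ we have
\begin{equation}\label{eq:vH}
(vH)_t-\Delta(vH)+|vH|^{p-1}vH=v\,r^{-2}\cN[H].
\end{equation}
If $H$ is written as a function of $(\zeta,t)$, with primes denoting $\zeta$-derivatives, then
\begin{equation}\label{eq:N}
\cN[H]=e^{2\zeta}\,t\,\partial_tH-H''-\Big(\frac{e^{2\zeta}}2-\nu+2P\Big)H'-(\ell+Q)g(H).
\end{equation}
We begin with convergence without a rate.

\begin{lemma}\label{l:conv}
$\cE(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $v\in L^p$, we have $\|e^{t\Delta}v\|_\infty\to0$. By \eqref{eq:basic} and Theorem \ref{t:stat}, $F\to1$ uniformly on bounded sets. For $\tau\ne1$ close to $1$, define
\[
H_\tau(\zeta):=\tau\phi(\zeta-\ln\tau)\quad\text{if }p<p^*,\qquad H_\tau(\zeta):=\tau\phi_{\tau\nu}(\zeta)\quad\text{if }p\ge p^*.
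\]
We claim that $(\tau-1)\cN[H_\tau]\ge0$ for $r\ge R=R(\tau)$.

If $p<p^*$, then, with $\phi$ evaluated at $\tilde\zeta=\zeta-\ln\tau$,
\[
\cN[H_\tau]=\ell(\tau^p-\tau)\phi^p+\tfrac12\tau(\tau^2-1)e^{2\tilde\zeta}|\phi'|+2\tau P|\phi'|-Qg(\tau\phi).
\]
By \eqref{eq:phib}, $\phi+|\phi'|\le C(\phi^p+e^{2\tilde\zeta}|\phi'|)$. The claim follows because $P,Q\to0$ as $r\to\infty$.

If $p\ge p^*$, then, with $n=\tau\nu$,
\[
\cN[H_\tau]=\tau\big((\tau-1)\nu+2P\big)|\phi_n'|-Qg(\tau\phi_n),
\]
and $Q>0$. For $\tau<1$ we use $g(\tau\phi_n)\ge0$. For $\tau>1$ we use $g(\tau\phi_n)\le\tau g(\phi_n)\le C|\phi_n'|$. This proves the claim.

Now fix $\tau_-<1<\tau_+$ and a common radius $R$. Choose $T$ so large that $F\ge\tau_-$ for $r=R$, $t\ge T$, and that $H_{\tau_+}(\ln(R/\sqrt T))\ge1$. The operator $\cN$ commutes with time shifts. So \eqref{eq:vH} and the comparison principle in $\{r>R\}$ give
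\[
H_{\tau_-}\Big(\ln\frac r{\sqrt{t-T}}\Big)\le F(x,t)\le H_{\tau_+}\Big(\ln\frac r{\sqrt{t+T}}\Big),\qquad r\ge R,\ t>T.
\]
The functions $H_\tau$ are uniformly continuous, and $H_\tau\to\phi$ uniformly as $\tau\to1$. The lemma follows.
\end{proof}

The next lemma is the key estimate. Let $\chi_R(x)=\chi_1(x/R)$ be a smooth radial function with values in $[0,1]$, equal to $0$ for $r\le R$ and to $1$ for $r\ge2R$. Put
\[
V_\delta:=v^{p-1}\big(p\phi^{p-1}(\zeta)-\delta\big)_+,\qquad
W(x,t):=\min\Big\{\Big(\frac{1+r}{\sqrt t}\Big)^{a},\Big(\frac{1+r}{\sqrt t}\Big)^{-b}\Big\}\le1 .
\]

\begin{lemma}\label{l:lin}
Let $0<a<\min\{\lambda,1\}$ and $0<2\theta<b\le2$. There exist $\delta,T,C_0>0$ with the following property. Let $t_0\ge T$, and let $\eps\in C^1[t_0,\infty)$ be positive with $|t\eps'|\le\theta\eps$. Let $0\le z\in C([t_0,\infty);L^1_{loc})$, with $z/v$ bounded on bounded time intervals, satisfy
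\[
z_t-\Delta z+V_\delta z\le\frac{\eps vW}{(1+r)^2}\quad\text{in }\mathcal D'(\R^d\times(t_0,\infty)),\qquad z\le\eps vW\quad\text{at }t=t_0 .
\]
Then $z\le C_0\eps vW$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $\cA:=\partial_t-\Delta-2\nabla\ln v\cdot\nabla+V_\delta-v^{p-1}$, and let $\Psi$ be given by Lemma \ref{l:Psi}. Computing as in \eqref{eq:N}, we can fix $\delta\le(p-1)/4$ small and $R\ge 2$ large so that
\begin{equation}\label{eq:A1}
r^2\cA(\eps\Psi)\ge\eps\big(L_\theta\Psi-C(\delta+|P|+|Q|)\Psi\big)\ge c\,\eps\Psi\qquad\text{for }r\ge R.
\end{equation}

Choose $\zeta_0\le0$ such that $p\phi^{p-1}-\delta\ge(p+1)/2$ for $\zeta\le\zeta_0$. Let $\Theta(\zeta)$ be smooth with values in $[0,1]$, equal to $1$ for $\zeta\le\zeta_0-1$ and to $0$ for $\zeta\ge\zeta_0$. For large $t$ we have $\Theta=1$ on $B_{2R}$, and $r^2\asymp t$ wherever $\Theta'\ne0$. Therefore
\begin{equation}\label{eq:A2}
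\cA(\eps t^{-a/2}\Theta)\ge\eps t^{-a/2}\Big(\frac{p-1}2v^{p-1}\Theta-\frac Ct\,1_{\{\zeta\le0\}}\Big).
\end{equation}
Set
\[
h:=\chi_R\Psi+Kt^{-a/2}\Theta .
\]
In $B_{2R}$ we have $\cA(\eps\chi_R\Psi)\ge-C\eps t^{-a/2}$ and $v\ge c$. So we can fix $K$ such that $\cA(\eps h)\ge\eps t^{-a/2}$ there for large $t$. Outside $B_{2R}$, the negative term in \eqref{eq:A2} contributes at most
\[
CK\eps t^{-a/2}r^{-2}e^{2\zeta}1_{\{\zeta\le0\}}\le CKt^{-a/2}\,\eps r^{-2}\Psi,
\]
which is absorbed by \eqref{eq:A1} for large $t$. Thus, for $t\ge T$, with constants independent of $\eps$ and $t_0$,
\[
h\asymp W,\qquad\cA(\eps h)\ge c\,\eps W/(1+r)^2 .
\]

Since $h$ does not depend on $x$ near $\supp\mu$, we have in the sense of distributions
\[
(\partial_t-\Delta+V_\delta)(v\eps h)=v\,\cA(\eps h)+\eps h\,\mu\ge c\,\eps vW/(1+r)^2 .
\]
For $C$ large, Kato's inequality shows that $(z-Cv\eps h)_+$ is a sub-solution of the heat equation that vanishes at $t_0$. It is bounded in $L^p(\R^d)$ on bounded time intervals, so it vanishes identically.
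\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} i)]
Write $\eps_0(t):=\omega(\sqrt t)$. Fix $0<a<a'<\lambda-k$ with $a<1$, fix $k/2<\theta<1$, and take $b=2$. Put $\Pi:=\min\{e^{a'\zeta},e^{-2\zeta}\}$, and consider the approximate solution
\[
\hat F:=1-\chi_2\,(1-\phi-\beta\eps_0\psi).
\]
Since $g'$ is uniformly continuous on bounded sets, \eqref{eq:N} gives, for $r\ge4$ and $t\to\infty$,
\begin{align*}
\cN[\hat F]={}&-2P\phi'-Qg(\phi)+\beta\eps_0L_{k/2}\psi\\
&+\beta\eps_0\Big[\Big(\frac{t\eps_0'}{\eps_0}+\frac k2\Big)e^{2\zeta}\psi-2P\psi'-Qg'(\phi)\psi\Big]+o(\eps_0\psi).
\end{align*}
We have $\omega(r)=\eps_0e^{-k\zeta}$ if $p\ne p^*$, and $\omega(r)=\eps_0(1-\zeta/\ln r)$ if $p=p^*$. So, by \eqref{eq:PQ} and \eqref{eq:psi}, the terms in the first line cancel to leading order. In the second line, $t\eps_0'/\eps_0+k/2\to0$. By \eqref{eq:phib} and Theorem \ref{t:psi},
\[
(1+|\zeta|)e^{-k\zeta}\big(|\phi'|+g(\phi)\big)+(1+e^{2\zeta})\psi+|\psi'|\le C\Pi .
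\]
It follows that
\begin{equation}\label{eq:res}
|\cN[\hat F]|\le\big(e_1(r)+e_2(t)\big)\,\eps_0\Pi,
\end{equation}
where $e_1$ and $e_2$ are bounded and tend to zero at infinity. The same bound holds for $2\le r\le4$, by Theorem \ref{t:psi} and by \eqref{eq:phib} with an exponent in $(a'+k,\lambda)$. For $r\le2$ we have $\hat F=1$ and $\cN[\hat F]=0$.

Now $\Pi\le CW$ for $r\ge2$, and $\Pi\le Ct^{-(a'-a)/4}W$ for $2\le r\le t^{1/4}$. Hence \eqref{eq:res} gives $|\cN[\hat F]|=o(\eps_0W)$ as $t\to\infty$, uniformly in $x$.

The function $v\hat F$ satisfies \eqref{eq:vH} in all of $\R^d$, with $\mu$ added on the right. The source therefore cancels in the equation for $u-v\hat F$. By Kato's inequality, $z:=|u-v\hat F|$ satisfies
\[
z_t-\Delta z+Vz\le v\,r^{-2}|\cN[\hat F]|,\qquad V:=pv^{p-1}\int_0^1|sF+(1-s)\hat F|^{p-1}ds .
\]
By Lemma \ref{l:conv}, $V\ge V_\delta$ for large $t$.

Given $\eta>0$, choose $t_0$ so large that the right-hand side is at most $\eta\eps_0vW/(1+r)^2$ for $t\ge t_0$. By \eqref{eq:basic}, $u(\cdot,t_0)$ has Gaussian decay, so $z\le CvW$ at $t=t_0$. We apply Lemma \ref{l:lin} with $\eps=\eta\eps_0+C_1t^{-\theta}$ and $C_1$ large. Since $t^{-\theta}=o(\eps_0)$, we obtain
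\[
\limsup_{t\to\infty}\|F-\hat F\|_\infty/\eps_0\le C_0\eta .
\]
Here $\eta$ is arbitrary, and $\|\hat F-\phi-\beta\eps_0\psi\|_\infty=o(\eps_0)$. This proves \eqref{eq:exp}. The statement on positivity of the limit follows from Theorem \ref{t:stat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} ii) and iii)]
Suppose first that $d\ge4$ and $p\ge p^{**}$, so that $k=1<\lambda$. We repeat the preceding argument with $\hat F=1-\chi_2(1-\phi)$. Since $|P|+|Q|\le C/r$, we now have $|\cN[\hat F]|\le Ct^{-1/2}W$. Lemma \ref{l:lin} with $\eps=Ct^{-1/2}$ gives $\cE(t)=O(t^{-1/2})$.

Now let $d=3$ and $p\ge4$. Then $\phi=\operatorname{erfc}(r/2\sqrt t)$ and $e^{t\Delta}(1/r)=(1-\phi)/r$. By Theorem \ref{t:stat}, $v=A/r+v_1$, where $v_1\in L^1_{loc}$ and $|v_1|\le Cr^{-2}$ for $r\ge2$. Hence $|e^{t\Delta}v_1|\le C(r+\sqrt t)^{-2}$ for $t\ge1$. Using also $v\in L^p$ for $t\le1$, we get $v-u\le e^{t\Delta}v\le Ct^{-1/2}$ for all $t>0$. In particular, $|F-\phi|\le Ct^{-1/2}$ in $B_4$.

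Duhamel's formula for $v-u$ gives
\[
v(F-\phi)=(1-\phi)v_1-e^{t\Delta}v_1+J,\qquad J:=\int_0^te^{(t-s)\Delta}(v^p-u^p)(s)\,ds\ge0 .
\]
For $r\ge4$ and $t\ge1$, the first two terms on the right are $O(t^{-1/2}/r)$. Thus
\begin{equation}\label{eq:J}
F-\phi=J/v+O(t^{-1/2})\qquad\text{for }r\ge4.
\end{equation}
We have $v^p-u^p\le Cs^{-1/2}v^{p-1}$ at time $s$, and
\[
\int_0^t\frac{e^{-r^2/4(t-s)}}{\sqrt s\,(4\pi(t-s))^{3/2}}\,ds=\frac{e^{-r^2/4t}}{4\pi r\sqrt t}.
\]
Splitting the resulting integral at $|y|=r/2$, and using $v^{p-1}(y)\le C|y|^{-3}$ for $|y|\ge2$, we find
\[
J\le\frac C{\sqrt t}\int\frac{e^{-|x-y|^2/4t}}{|x-y|}\,v^{p-1}(y)\,dy\le\frac C{r\sqrt t}\Big(1+e^{-r^2/16t}\int_{B_{r/2}}v^{p-1}dy\Big).
\]
The last integral is bounded if $p>4$ and is $O(\ln r)$ if $p=4$. This gives the upper bounds in ii) and iii).

Let $p=4$. For large $s$ and $s^{1/4}\le|y|\le s^{1/2}$, the bound just proved yields $1-F(y,s)\ge c|y|s^{-1/2}$. Hence $v^4-u^4\ge v^4(1-F)\ge c|y|^{-3}s^{-1/2}$ in this region, and its integral over the region is at least $cs^{-1/2}\ln s$. Keeping only $t/4\le s\le t/2$ in the definition of $J$, we get $J\ge ct^{-1}\ln t$ for $r\asymp\sqrt t$. By \eqref{eq:J}, $\cE(t)\ge ct^{-1/2}\ln t$.

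Finally, translating $\mu$ translates $F$. If two different translates had $\cE(t)=o(t^{-1/2})$, then for some $x_0\ne0$
\[
\sup_x\Big|\phi\Big(\ln\frac{|x|}{\sqrt t}\Big)-\phi\Big(\ln\frac{|x-x_0|}{\sqrt t}\Big)\Big|=o(t^{-1/2}).
\]
This contradicts $\phi'(0)\ne0$.
\end{proof}

\section{Proof of Theorem \ref{t:basin}}\label{s:basin}

We first show that $M(R)$ controls $z_R(t):=S(t)(u_01_{\Omega_R})$.

\begin{lemma}\label{l:dual}
We have $\int z_R(x,R^2)\,dx\le CM(R)$ with $C=C(d,p)$.
\end{lemma}

\begin{proof}
By monotone convergence, it suffices to bound $z:=S(t)f_0$ for bounded $0\le f_0\le u_01_{\Omega_R}$. Write $T=R^2$ and $p'=p/(p-1)$. Double integrals are taken over $\R^d\times(0,T)$.

The functional in \eqref{eq:M} is concave and continuous on $L^p(\Omega_R)$. So it attains its maximum on $\{0\le f\le f_0\}$, at some $f$. Put
\[
G:=p\,(e^{t\Delta}f)^{p-1},\qquad\eta(\cdot,t):=\int_t^Te^{(s-t)\Delta}G(\cdot,s)\,ds\ge0,\qquad\eta_0:=\eta(\cdot,0).
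\]
The derivative of the functional at $f$ is $1-\eta_0$, so optimality gives $\int f(1-\eta_0)=\int f_0(1-\eta_0)_+$. Also $\int f\eta_0=p\iint(e^{t\Delta}f)^p$. Consequently,
\begin{equation}\label{eq:dual}
M(R)\ge\int f_0(1-\eta_0)_++(p-1)p^{-p'}\iint G^{p'}.
\end{equation}

Let $\Xi:=(1-\eta)_+^{2p'}$. Since $\eta_t+\Delta\eta=-G$ and $2p'-2=2p'/p$,
\[
\Xi_t+\Delta\Xi\le C\,\Xi^{1/p}\Big(G+\frac{|\nabla\eta|^2}{1+\eta}\Big).
\]
We test the equation for $z$ with $\Xi$, which is legitimate because $z$ and $G$ are bounded and have Gaussian decay. Using $\Xi(\cdot,T)=1$ and Young's inequality to absorb $\iint z^p\,\Xi$, we get
\begin{equation}\label{eq:test}
\int z(\cdot,T)\le\int f_0(1-\eta_0)_++C\iint\Big(G^{p'}+\frac{|\nabla\eta|^{2p'}}{(1+\eta)^{p'}}\Big).
\end{equation}
The last term is handled by an inequality of Maz'ya \cite{mazya}, whose proof we recall. Integration by parts gives
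\[
\int\frac{|\partial_i\eta|^{2p'}}{(1+\eta)^{p'}}\,dx=\frac{2p'-1}{p'-1}\int\frac{|\partial_i\eta|^{2p'-2}}{(1+\eta)^{p'-1}}\,\partial_i^2\eta\,dx .
\]
By H\"older's inequality, the left-hand side is at most $C\int|\partial_i^2\eta|^{p'}dx$. By maximal $L^{p'}$ regularity for the heat equation, $\iint|D^2\eta|^{p'}\le C\iint G^{p'}$, with $C$ independent of $T$. The lemma now follows from \eqref{eq:dual} and \eqref{eq:test}.
\end{proof}

\begin{lemma}\label{l:point}
For all $N>0$ and $0<\tau\le1/2$ there is $C=C(d,p,N,\tau)$ such that
\begin{align}
z_R(x,t)&\le CR^{-d}M(R)&&\text{if }|x|\le R/2\text{ or }t\ge\tau R^2,\label{eq:z1}\\
z_R(x,R^2/2)&\le CR^{-d}M(R)\,(1+r/R)^{-N}&&\text{for all }x.\label{eq:z2}
\end{align}
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Extend $z_1$ by zero to $t\le0$. It solves a linear heat equation with potential $z_1^{p-1}$ in the open set $\mathcal O:=\{t>0\}\cup\{x\notin\overline{\Omega_1}\}$. By \eqref{eq:KO}, this potential is bounded on compact subsets of $\mathcal O$, independently of $u_0$.

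Every point of $\mathcal O\cap\{t\le1/2\}$ can be joined to $B_1\times\{1\}$ by a path in $\mathcal O$ along which $t$ increases. By the parabolic Harnack inequality and Lemma \ref{l:dual},
\[
z_1\le C\inf_{B_1}z_1(\cdot,1)\le CM(1)
\]
on each compact subset of $\mathcal O\cap\{t\le1/2\}$. This includes $\{r\le1/2\}\times[0,1/2]$, $\{r=3\}\times[0,1/2]$ and $\{r\le3\}\times[\tau,1/2]$. In $\{r\ge3,\ t\le1/2\}$ we compare $z_1$ with the super-solution $CM(1)e^{Ct}r^{-N}$ of the heat equation. Finally, $\|z_1(\cdot,t)\|_\infty$ does not increase in $t$.
\end{proof}

For nonnegative data $f$, let $D[f]$ be the solution of \eqref{eq:u} with data $f$, minus $u^0$. Then $0\le D[f]\le S(t)f$, and $D=D[f]$ solves
\begin{equation}\label{eq:D}
D_t-\Delta D+(u^0+D)^p-(u^0)^p=0 .
\end{equation}
The nonlinearity is convex in $D$ and vanishes at $D=0$, so it is superadditive. By comparison and monotone convergence, $D[\sum f_j]\le\sum D[f_j]$. By convexity and Lemma \ref{l:conv}, for each $\delta>0$ there is a time, independent of $f$, after which
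\begin{equation}\label{eq:Dlin}
D_t-\Delta D+V_\delta D\le0 .
\end{equation}
In view of Theorem \ref{t:main}, statements ii) and iii) say that $D[u_0]/v\to0$ in the respective senses. The implication ii)$\Rightarrow$iii) is trivial.

\medskip
\emph{Proof that i) implies ii).} Fix $0<a<\min\{\lambda,q,1\}$, $b=2$ and $\theta=1/2$. Let $T$ be so large that Lemma \ref{l:lin} and \eqref{eq:Dlin} apply for $t\ge T$. Put $R_j=2^j$ and $t_j=R_j^2/2$, and choose $j_0$ large, with $t_{j_0}\ge T$. For $j\ge j_0$, let
\[
D_j:=D[u_01_{\Omega_{R_j}}],\qquad\gamma_j:=\frac{M(R_j)}{R_j^d\,\bar v(R_j)}\to0 .
\]
Let $D_*$ correspond to the data in $B_{R_{j_0}}$. Then $D[u_0]\le D_*+\sum_{j\ge j_0}D_j$. At time $T$ the function $D_*$ is bounded and has Gaussian decay. So \eqref{eq:Dlin} and Lemma \ref{l:lin} give $D_*\le Ct^{-1/2}v$.

By Theorem \ref{t:stat}, $r\bar v'/\bar v\to-q$ and $v\ge c\,\bar v(2+r)$. Hence, for large $R$,
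\begin{equation}\label{eq:reg}
\frac{\bar v(R)}{v(x)}\le C\Big(\frac{1+r}R\Big)^a\ \text{ if }r\le R,\qquad
\frac{\bar v(R)}{v(x)}\le C\Big(\frac rR\Big)^{q+1}\ \text{ if }r\ge R.
\end{equation}
Together with \eqref{eq:z2} for $N=q+3$, this shows that $D_j\le C\gamma_jvW$ at time $t_j$. Lemma \ref{l:lin} with $t_0=t_j$ and $\eps=C\gamma_j(t_j/t)^{1/2}$ yields
\[
\sum_{t_j\le t}\|D_j(\cdot,t)/v\|_\infty\le C\sum_{t_j\le t}\gamma_j\,(t_j/t)^{1/2}\to0\qquad\text{as }t\to\infty.
\]

If $t_j>t$ and $|x|\le K\sqrt t$, then either $|x|\le R_j/2$ or $t\ge R_j^2/(4K^2)$. In both cases \eqref{eq:z1} gives $D_j\le C_K\gamma_j\bar v(R_j)$. The numbers $\bar v(R_j)$ decay geometrically, so by \eqref{eq:reg}
\[
\sum_{t_j>t}D_j(x,t)\le C_K\,\bar v(\sqrt t)\sup_{t_j>t}\gamma_j\le C_K'\,v(x)\sup_{t_j>t}\gamma_j .
\]
This proves ii).

\medskip
\emph{Proof that iii) implies i).} Let $\vartheta\in C_c^2(\R^d)$ be radial with values in $[0,1]$, positive exactly on $\{1/2<r<3\}$, and equal to $1$ on $\Omega_1$. Near the boundary of its support, take it to be the cube of the distance to that boundary. Then $\Delta\vartheta\ge-C\vartheta$.

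Let $R$ be large, let $f$ be admissible in \eqref{eq:M}, and let $0<s\le1$. Put $D=D[sf]$ and $I(t)=\int D(x,t)\vartheta(x/R)\,dx$. For $r\ge R/2$ we have $(u^0)^{p-1}\le v^{p-1}\le CR^{-2}$, so the nonlinearity in \eqref{eq:D} is at most $C(R^{-2}D+D^p)$ there. Since $D\le s\,e^{t\Delta}f$,
\[
I'\ge-CR^{-2}I-Cs^p\int(e^{t\Delta}f)^p\,dx,\qquad I(0)=s\int f\,dx .
\]
We integrate up to time $R^2$, fix $s=s(d,p)$ small, and take the supremum over $f$. This gives
\[
\int D[u_0](x,R^2)\,\vartheta(x/R)\,dx\ge c\,M(R).
\]

Consider an annulus $\{cR<r<CR\}$ that contains the support of $\vartheta(\cdot/R)$ and the point $\sqrt2Ry$. There, for $t\ge R^2/2$, the function $D[u_0]$ solves a linear heat equation with a potential between $0$ and $pu^{p-1}$. By \eqref{eq:basic}, this potential is at most $CR^{-2}$. The Harnack inequality and iii) now give
\[
M(R)\le CR^d\,D[u_0](\sqrt2Ry,2R^2)=o(R^d\bar v(R)).
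\]

\medskip
\emph{The remaining assertions.} Since $M(R)\le\int_{\Omega_R}u_0$, condition \eqref{eq:mass} implies i).

If $u_0=O(v)$ at infinity, then $u_0^{p-1}\le CR^{-2}$ on $\Omega_R$ for large $R$. The double integral in \eqref{eq:M} is at most $R^2\|f\|_\infty^{p-1}\int f$. Taking for $f$ a small multiple of $u_01_{\Omega_R}$, we get $M(R)\ge c\int_{\Omega_R}u_0$.

If $p<1+2/d$, the double integral is at most $CR^{2-d(p-1)}(\int f)^p$. Hence $M(R)\ge c\min\{\int_{\Omega_R}u_0,\,R^{d-m}\}$, while $R^{d-m}\asymp R^d\bar v(R)$. In both cases, i) implies \eqref{eq:mass}.

Finally, suppose that $u_0=O(r^{-b}v)$ at infinity with $b>k$. We may assume that $b\le2$, and we choose $k/2<\theta<b/2$. Then $D[u_0]\le e^{t\Delta}u_0\le CvW$ on each compact interval of positive times. By \eqref{eq:Dlin} and Lemma \ref{l:lin}, $\|D[u_0]/v\|_\infty=O(t^{-\theta})=o(\omega(\sqrt t))$. So the estimates of Theorem \ref{t:main} carry over from $u^0$ to $u$. \qed

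\begin{thebibliography}{99}

\bibitem{bp1} P. Baras and M. Pierre, \emph{Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires}, Ann. Inst. Fourier, 34 (1984), pp. 185--206.

\bibitem{bp2} P. Baras and M. Pierre, \emph{Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures}, Applicable Anal., 18 (1984), pp. 111--149.

\bibitem{brezis} H. Brezis, \emph{Semilinear equations in $\R^N$ without condition at infinity}, Appl. Math. Optim., 12 (1984), pp. 271--282.

\bibitem{bo} H. Brezis and L. Oswald, \emph{Singular solutions for some semilinear elliptic equations}, Arch. Rational Mech. Anal., 99 (1987), pp. 249--259.

\bibitem{bv} H. Brezis and L. V\'eron, \emph{Removable singularities for some nonlinear elliptic equations}, Arch. Rational Mech. Anal., 75 (1980), pp. 1--6.

\bibitem{eldar} A. Eldar, D. Rosin, B.-Z. Shilo and N. Barkai, \emph{Self-enhanced ligand degradation underlies robustness of morphogen gradients}, Dev. Cell, 5 (2003), pp. 635--646.

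\bibitem{gv} A. Gmira and L. V\'eron, \emph{Large time behaviour of the solutions of a semilinear parabolic equation in $\R^N$}, J. Differential Equations, 53 (1984), pp. 258--276.

\bibitem{gm12} P. V. Gordon and C. B. Muratov, \emph{Self-similarity and long-time behavior of solutions of the diffusion equation with nonlinear absorption and a boundary source}, Netw. Heterog. Media, 7 (2012), pp. 767--780; arXiv:1201.2243.

\bibitem{gm15} P. V. Gordon and C. B. Muratov, \emph{Eventual self-similarity of solutions for the diffusion equation with nonlinear absorption and a point source}, SIAM J. Math. Anal., 47 (2015), pp. 2903--2916; arXiv:1406.7213.

\bibitem{herraiz} L. Herraiz, \emph{Asymptotic behaviour of solutions of some semilinear parabolic problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 16 (1999), pp. 49--105.

\bibitem{kp} S. Kamin and L. A. Peletier, \emph{Large time behaviour of solutions of the heat equation with absorption}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 12 (1985), pp. 393--408.

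\bibitem{krapivsky} P. L. Krapivsky, \emph{Reaction-diffusion processes with nonlinear diffusion}, Phys. Rev. E, 86 (2012), 041113; arXiv:1207.6135.

\bibitem{mv} M. Marcus and L. V\'eron, \emph{Capacitary estimates of solutions of semilinear parabolic equations}, Calc. Var. Partial Differential Equations, 48 (2013), pp. 131--183; arXiv:1009.4848.

\bibitem{mazya} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{veron} L. V\'eron, \emph{Comportement asymptotique des solutions d'\'equations elliptiques semi-lin\'eaires dans $\R^N$}, Ann. Mat. Pura Appl. (4), 127 (1981), pp. 25--50.

\end{thebibliography}

\end{document}
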